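\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Su}{\mathbb{S}}
\newcommand{\PP}{\mathbb{RP}^2}
\newcommand{\lm}{\mathfrak{l}}
\newcommand{\sch}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\title{A bijection for branched coverings by general surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We encode branched coverings by an arbitrary closed surface, orientable or not, by one-face maps with heights, and we use the encoding to count them. The number of rooted simple coverings of degree $n$ by the non-orientable surface of Euler characteristic $2-2h$ (a twisted Hurwitz number) is shown to be asymptotic to $2^{(h-3)/2}p_h\,n^{5(h-1)/2}e^n(2n-2+2h)!$, where $p_h$ is the Bender--Canfield constant of maps. We prove the corresponding formula for coverings with any fixed number of arbitrary branch points (constellations), and we show that their pointed generating function is algebraic in all its parameters. For the projective plane we obtain a closed analogue of Hurwitz's formula. It implies that rationality in the tree function, which holds on orientable surfaces, fails there. The encoding rests on an idea of Chapuy and Dołęga: a missing global orientation can be replaced by a local one, built while the surface is explored level by level.
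\end{abstract}

\maketitle

\section{Introduction}

\subsection{Branched coverings}
A covering of the sphere of degree $n$, branched over $m$ fixed points, is described by $m$ permutations of $n$ letters whose product is the identity. If permutations are replaced by perfect matchings of $2n$ letters, the covering surface may be non-orientable. These \emph{generalized branched coverings} were introduced by Chapuy and Dołęga~\cite{CD22}. They are the objects counted by the zonal case $b=1$ of the Jack deformation of Hurwitz theory. The simple ones are counted, up to normalization, by the twisted Hurwitz numbers of~\cite{BF}.

This paper determines how many coverings of large degree a given surface admits. Let $\Su$ have Euler characteristic $2-2h$. We write $C^m_\Su(n)$ for the number of rooted coverings of degree $n$ by $\Su$ with $m\ge3$ arbitrary branch points, and $H_\Su(n)$ for the number of rooted coverings all of whose branch points are simple. Definitions are in Section~\ref{sec:def}.

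\subsection{Orientable surfaces}
Bender and Canfield~\cite{BC} proved that the number of rooted maps with $n$ edges on $\Su$ is asymptotic to $c_\Su\, n^{5(h-1)/2}12^n$. The constant $c_\Su$ is called $t_h$ if $\Su$ is orientable and $p_h$ otherwise. For orientable $\Su$ the same constant governs coverings. With $r=m-1$,
\begin{align}
C^m_\Su(n)&\sim \frac{c_\Su}{2}\left(\frac{\sqrt{2r}\,(r-1)^{5/2}}{r+1}\right)^{h-1} n^{\frac{5(h-1)}2}\left(\frac{r^{r+1}}{(r-1)^{r-1}}\right)^{n},\label{eq:C}\\
H_\Su(n)&\sim 2^{\frac{h-3}2}\,c_\Su\; n^{\frac{5(h-1)}2}\,e^n\,(2n-2+2h)!.\label{eq:H}
\end{align}
Formula~\eqref{eq:C} is due to Chapuy~\cite{Cha}, after the planar enumeration of~\cite{BMS}. His proof uses the mobiles of Bouttier, Di Francesco and Guitter~\cite{BDG}. Formula~\eqref{eq:H} follows from the work of Zvonkine~\cite{Zvo}, based on the ELSV formula~\cite{ELSV}; see also~\cite{DYZ}. It comes with a structure theorem: the series $\sum_n H_\Su(n)x^n/(2n-2+2h)!$ is a rational function of the tree function $w=xe^w$.

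\subsection{Non-orientable surfaces and main results}
Neither proof carries over. Mobiles are defined from a global orientation, and we know of no non-orientable ELSV formula. For $m=3$, coverings are bipartite maps, and the tools of map enumeration apply. The most precise results we know in that direction are the recurrences of~\cite{BCD} and the refined topological recursion of~\cite{CDO}. The latter holds for all $b$, but only for a short list of weights, which covers maps, bipartite maps and monotone Hurwitz numbers. To our knowledge, the asymptotics on a fixed non-orientable surface were not known for any $m\ge4$, nor for simple coverings.

We prove that \eqref{eq:C} and \eqref{eq:H} hold on \emph{every} surface (Theorems~\ref{thm:C} and~\ref{thm:H}). We also prove that, for every $m$ and $\Su$, the generating function of pointed coverings, with one variable for each branch point, is algebraic (Theorem~\ref{thm:alg}).

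The structure theorem for simple coverings, on the other hand, does not extend. For the projective plane we find
\begin{equation}\label{eq:PP}
H_{\PP}(n)=\frac{(2n-1)!}{2n}\sum_{L=2}^n\frac{A(2L-1,L-1)}{(2L-1)!}\cdot\frac{n^{n-L}}{(n-L)!},
\end{equation}
where $A(N,j)$ is the number of permutations of $N$ letters with $j$ descents. The corresponding series is not even D-finite in $w$ (Corollary~\ref{cor:PP} and Theorem~\ref{thm:notD}).

The starting point is that the edges of a covering are directed by the cyclic order of the branch points, with no reference to an orientation. The resulting directed distance cuts a pointed covering into faces of a single shape, which we call lenses. We then use the idea of Chapuy and Dołęga~\cite{CD17} and orient the surface locally while exploring it by increasing distance. This produces a one-face map subject to an order condition. The condition is not local, but we show that it allows the same number of configurations at every vertex of degree three. This is why the constant $c_\Su$ appears.

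\subsection{Related work}
The construction of~\cite{CD17} was extended to general maps by Bettinelli~\cite{Bet}, and recast in blossoming form by Dołęga and Lepoutre~\cite{DL}. Once coverings have been turned into lens maps, our Theorem~\ref{thm:bij} is essentially the bijection of~\cite{DL} restricted to these maps. We include a short proof by levels, and claim no novelty for the opening rule itself. Directed distances were used for orientable coverings in~\cite{BDG,Cha,DPS}, and the decomposition into schemes comes from~\cite{CMS}.

\subsection{Open questions}
For general $b>0$ our results give the order of magnitude of the $b$-weighted numbers (Remark~\ref{rem:b}), but not the constant. We expect it to be governed by the constant of $b$-weighted maps. Our encoding records the number of preimages of each branch point, but not the full ramification profile.

\subsection{Structure of the paper}
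Section~\ref{sec:def} contains the definitions and the reduction to lens maps. The bijection is in Section~\ref{sec:bij}. Section~\ref{sec:enum} treats a fixed number of branch points, and Section~\ref{sec:simple} treats simple coverings.

\section{Surfaces, maps, and coverings}\label{sec:def}

\subsection{Surfaces and maps}
Surfaces are compact, connected and without boundary. Throughout, $\Su$ has Euler characteristic $2-2h$ and we put $k=2h$. A \emph{map} is a cellular embedding of a graph, up to homeomorphism. It is \emph{rooted} by choosing a corner and an orientation of that corner. Rooted maps have no nontrivial automorphism.

A map is \emph{unicellular} if it has one face. If it lies on $\Su$ and has $V$ vertices, it has $V-1+k$ edges. Thickening its vertices into discs and its edges into bands gives a connected surface with one boundary component. The walk along this boundary from the root is the \emph{tour}.

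We use two known results. Let $q_\Su(n)$ be the number of rooted maps with $n$ edges on $\Su$. Let $L_\Su(n)$ be the number of rooted unicellular maps with $n$ edges on $\Su$ whose vertices carry integer labels, up to translation, that differ by at most $1$ along each edge. Then
\begin{equation}\label{eq:known}
q_\Su(n)\sim c_\Su\,n^{\frac{5(h-1)}2}12^n,\qquad (n+2-k)\,q_\Su(n)=2L_\Su(n).
\end{equation}
The first statement, with $c_\Su>0$, is from~\cite{BC}. The second is \cite[Theorem 3.2]{CD17} combined with Tutte's bijection between maps and bipartite quadrangulations.

\subsection{Coverings}
Fix $m\ge3$ and put $r=m-1$. Take $2n$ polygons with $m$ sides, whose corners have the \emph{colors} $0,\dots,m-1\in\Z/m\Z$ in cyclic order. An \emph{$m$-covering of degree $n$} is a gluing of their sides in pairs that respects colors and gives a connected surface. Folding all polygons onto one maps this surface onto a disc. We get in this way the generalized branched coverings of~\cite{CD22}, with one branch point for each color.

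The gluing of the sides between colors $i-1$ and $i$ is a perfect matching $\delta_i$ of the polygons. The vertices of color $i$ are the components of $\delta_i\cup\delta_{i+1}$. Let $v_i$ be their number. If the surface is $\Su$, Euler's formula gives
\begin{equation}\label{eq:RH}
\sum_i v_i=(r-1)n+2-k,\qquad \sum_i(n-v_i)=2n-2+k.
\end{equation}
The covering is \emph{simple} if $v_i=n-1$ for all $i$, which forces $m=2n-2+k$. It is \emph{rooted} if a polygon is distinguished, and \emph{pointed} if a vertex is. This defines $C^m_\Su(n)$ and $H_\Su(n)$. On an orientable surface they count the usual transitive factorizations of the identity in $S_n$, divided by $(n-1)!$.

\subsection{Coverings and lens maps}
A \emph{lens of base $b\in\Z$} is a polygon with $2r$ sides whose corners have \emph{heights}
\[
b,\ b+1,\ \dots,\ b+r,\ b+r-1,\ \dots,\ b+1 .
\]
It has a bottom, a top, and two \emph{flanks} of $r$ sides each. The height of a side is that of its upper end.

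A \emph{lens map} is a map with integer heights on its vertices, such that every face is a lens and exactly one vertex, the \emph{source}, has no lower neighbor. It is rooted at the top corner of a lens, with either orientation. Heights are taken up to a global translation by a multiple of $m$. The color of a vertex is its height modulo $m$.

\begin{lemma}\label{lem:lens}
Rooted pointed $m$-coverings of degree $n$ by $\Su$ are in bijection with rooted lens maps on $\Su$ with $n$ faces. The bijection preserves vertices and colors, and sends the pointed vertex to the source.
\end{lemma}

\begin{proof}
Direct each edge from color $i-1$ to color $i$. Each polygon is a directed cycle, so the graph is strongly connected. Give each vertex the height $i_0+d$, where $i_0$ is the color of the pointed vertex and $d$ is the directed distance from that vertex.

Along an edge the height increases by a number that is at most $1$ and congruent to $1$ modulo $m$. Around a polygon these $m$ numbers add up to $0$. So exactly one of them is $-r$, and the others are $1$. Erase the $n$ edges of increment $-r$. This merges the polygons in pairs into lenses, and every vertex but the pointed one keeps a lower neighbor. The root polygon becomes a flank, which amounts to an oriented top corner.

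Conversely, draw in each face of a lens map an edge from the top to the bottom. This gives an $m$-covering. No directed edge raises the height by more than $1$, and every vertex is reached from the source by a rising path. So the heights are the directed distances from the source, up to a constant.
\end{proof}

\section{The bijection}\label{sec:bij}

\subsection{Statement of the main result}
Take $n$ lenses and a set of disjoint pairs of sides, the two sides of a pair having the same height. These pairs are the \emph{junctions}, and the other sides are \emph{free}. Join the middle parts of the two sides of each junction by a band, matching upper end with upper end. Each band then has an \emph{upper} and a \emph{lower border}.

The result is an \emph{assembly on $\Su$} if it is the thickening of a unicellular map on $\Su$, whose vertices are the lenses. Assemblies are rooted at an oriented top corner, and their heights are taken up to translation by multiples of $m$. The tour of an assembly either ascends or descends each free side, and it follows each border once. The assembly is \emph{well-ordered} if, for every junction, the tour follows the upper border before the lower one.

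\begin{theorem}\label{thm:bij}
Rooted pointed $m$-coverings of degree $n$ by $\Su$ are in bijection with well-ordered assemblies of $n$ lenses on $\Su$. The non-pointed vertices of color $i$ correspond to the free sides of height $i$ modulo $m$ that the tour descends.
\end{theorem}

\subsection{From lens maps to assemblies}
Let $\lm$ be a rooted lens map. A \emph{geodesic tree} of $\lm$ is obtained by choosing, for each vertex other than the source, a \emph{parent edge} leading to a lower neighbor. It is a spanning tree.

Let $\tau$ be any subtree of $\lm$ containing the root vertex. The \emph{walk around $\tau$} starts in the root corner and turns around the root vertex according to the root orientation. When it \emph{meets} a half-edge that is not in $\tau$, it steps over it. When it meets a half-edge of $\tau$, it follows that edge and goes on turning at the other end, in the orientation carried along the edge.

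A neighborhood of $\tau$ is a disc, whatever $\Su$ is. So each half-edge at a vertex of $\tau$ is met exactly once before the walk closes up. Enlarging $\tau$ only inserts detours, and does not change the order in which these half-edges are met.

We now select a geodesic tree, and with it a local orientation at every vertex.

\smallskip
\noindent$\bullet$ \textbf{Step 1 (The spine).} Make one turn around the root vertex from the root corner. Take as parent edge the last edge met that leads to a lower vertex. Follow it, carrying the orientation. At its lower end, make one turn starting from the edge of arrival, and apply the same rule. Continue down to the source. The path obtained is the \emph{spine}.

\smallskip
\noindent$\bullet$ \textbf{Step 2 (The levels).} Treat the heights $j$ above the source in increasing order. The spine and the parent edges of the vertices of height less than $j$ form a tree. Walk around it. For each vertex $y$ of height $j$ off the spine, consider the edges from $y$ to lower vertices. Take as parent edge the one whose lower half-edge is met first.

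\begin{lemma}\label{lem:tree}
The tree just constructed is the only geodesic tree $\tau$ such that the walk around $\tau$ meets the upper half of each edge not in $\tau$ before its lower half.
\end{lemma}

\begin{proof}
Let $\tau$ be any geodesic tree, and let $e\notin\tau$ have upper end $y$. Let $e_0$ be the parent edge of $y$, and let $\tau_y$ consist of $y$ and its descendants. The lower end of $e$ is not in $\tau_y$, since it is lower than $y$.

Suppose that the root vertex is in $\tau_y$. The half-edges at vertices outside $\tau_y$ are then met in one block, just after the upper half of $e_0$. So $e$ has the required property if and only if its upper half is met before that of $e_0$. The half-edges at $y$ are met in rotational order, starting from the root corner or just after the edge that leads towards it. Hence all the edges $e$ with upper end $y$ have the property if and only if $e_0$ obeys the rule of Step~1.

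Suppose that the root vertex is not in $\tau_y$. The half-edges at vertices of $\tau_y$ are then met in one block, just after the lower half of $e_0$. So $e$ has the property if and only if the lower half of $e_0$ is met before that of $e$. The order of these lower halves depends only on the path of $\tau$ from the root vertex to the source and on the parent edges of the vertices lower than $y$. This is the rule of Step~2.

The first rule determines the path from the root vertex to the source. The second then determines the other parent edges, by induction on the height.
\end{proof}

Given a geodesic tree $\tau$, remove a thin neighborhood of $\tau$ from $\Su$. What remains is an assembly $\Phi(\lm,\tau)$ on $\Su$, because the neighborhood is a disc containing all the vertices. Each edge of $\tau$ gives two free sides, and each other edge gives a junction. The tour of $\Phi(\lm,\tau)$ is the walk around $\tau$.

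\subsection{From assemblies to lens maps}

\begin{lemma}\label{lem:close}
The mapping $\Phi$ is a bijection from rooted lens maps on $\Su$ equipped with a geodesic tree to assemblies on $\Su$.
\end{lemma}

\begin{proof}
Along the tour of an assembly, the height changes by $\pm1$ on each free side and does not change across a band. We get a closed walk, which is not constant since it visits all corners. Read from a minimum, it is a Dyck path, hence the contour of a plane tree.

Glue each rising step to the falling step that matches it. This matching does not depend on the chosen minimum, nor on the direction of reading. It is non-crossing, so the gluing has the same topological effect as capping the boundary with a disc. After shrinking the bands we obtain a map on $\Su$ whose faces are the lenses.

The glued sides form a spanning tree. In it, one vertex has minimal height, and every other vertex has exactly one lower neighbor. So we have a lens map with a geodesic tree, and its image by $\Phi$ is the given assembly. Conversely, in $\Phi(\lm,\tau)$ the two free sides coming from an edge of $\tau$ are matching steps, so the gluing restores $(\lm,\tau)$.
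\end{proof}

\subsection{Bijection}
\begin{proof}[Proof of Theorem~\ref{thm:bij}]
Stepping over the upper half of an edge not in $\tau$ is the same as following the upper border of its junction. By Lemma~\ref{lem:tree}, each rooted lens map therefore has exactly one geodesic tree whose image by $\Phi$ is well-ordered. The bijection follows from Lemmas~\ref{lem:lens} and~\ref{lem:close}. Each vertex other than the source has one parent edge, which the tour descends once.
\end{proof}

\section{Enumerative consequences}\label{sec:enum}

\subsection{Structure of the generating functions}
Let $Q_\Su$ be the generating function of rooted pointed $m$-coverings by $\Su$, with weight $t^n$ in degree $n$ and weight $u_i$ for each non-pointed vertex of color $i$.

\begin{theorem}\label{thm:alg}
For every $m\ge 3$ and every surface $\Su$, the series $Q_\Su$ is algebraic over $\Q(t,u_0,\dots,u_{m-1})$.
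\end{theorem}

Extend $u_j$ periodically to $j\in\Z$, and define series $T_j$ and $W_b$, of period $m$ in the index, by
\begin{equation}\label{eq:T}
T_j=u_j+\sum_{b=j-r}^{j-1}W_b,\qquad W_b=t\,T_{b+1}\cdots T_{b+r}.
\end{equation}
They are algebraic. The \emph{core} of an assembly is obtained by repeatedly deleting a non-root lens that has only one junction, together with that junction.

\begin{lemma}\label{lem:prune}
The series $Q_\Su$ counts well-ordered cores on $\Su$, with weight $W_b$ for each lens of base $b$ and weight $T_j^{-1}$ for each junction of height $j$.
\end{lemma}

\begin{proof}
An assembly is its core with trees of lenses attached to some free sides. These trees only insert detours in the tour. Consider a tree attached to a side of height $j$. The junction attaching it has its upper border first if and only if the tour of the core descends that side. In that case the tour ascends the flank by which the first lens of the tree is attached, and descends the opposite flank. Further trees can be attached to the opposite flank only, and the base of the lens is any of $j-r,\dots,j-1$. So, by Theorem~\ref{thm:bij}, a descended free side of height $j$ of the core contributes $T_j$.

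The tour of the core is closed, so it descends exactly half of the free sides of each height. A lens of base $b$ has two sides of each height $b+1,\dots,b+r$, and a junction uses two sides of the same height. This gives the stated weights.
\end{proof}

On the sphere the only core is the root lens, and $Q_\Su=W_0+\dots+W_{m-1}$. \emph{From now on we assume $k\ge1$.}

The unicellular map of a core belongs to the set $\mathcal K$ of rooted unicellular maps on $\Su$ whose non-root vertices have degree at least $2$. Let $K\in\mathcal K$. We call its corners \emph{sectors}, and number them in the order of the tour, the root sector being first.
\begin{itemize}
\item A non-root vertex is \emph{regular} if the numbers increase along both ways around it from its first sector to its last. The two sequences of half-edges crossed are its \emph{flanks}.
\item The root vertex is \emph{regular} if the numbers increase as one turns around it from the root sector, following the root orientation. It has one flank, formed by all its half-edges in this order.
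\end{itemize}
We call $K$ regular if all its vertices are. Non-root vertices of degree $2$ or $3$ are always regular, with flanks of lengths $1,1$ and $1,2$ respectively. A root vertex of degree $1$ or $2$ is always regular.

\begin{lemma}\label{lem:core}
A well-ordered core is the same as a regular map $K\in\mathcal K$ together with integers $b_v$ on its vertices and $j_e$ on its edges, up to a common translation by a multiple of $m$, such that:
\begin{enumerate}
\item $b_v<j_e\le b_v+r$ whenever $e$ is incident to $v$;
\item the numbers $j_e$ strictly decrease along each flank.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $b_v$ is the base of a lens and $j_e$ is the height of a junction. At a non-root lens, each band separates two distinct sectors. Each of its borders is followed immediately before or after the adjacent sector. So the upper border comes first if and only if the sector above the band precedes the sector below it.

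The sector numbers must therefore increase down each flank of the lens. The bands cannot all lie on one flank, since the sector containing the top and the bottom would then precede itself. Hence the vertex is regular, the top lies in its first sector, and the bottom lies in its last.

At the root lens, the tour ends by ascending one flank to the top. If that flank carried bands, the upper border of the highest one would be the last border of the tour, which is forbidden. So all the bands lie on the other flank. The upper border of the highest one starts the tour, and the lower border of the lowest one ends it. For the others the previous criterion applies. This says that the root vertex is regular.

Conversely, given $K$ and the integers, these rules place the top, the bottom and the bands of each lens in exactly one way. At both ends of a band the upper border is the one followed first. So the bands match upper ends with upper ends, and the core is well-ordered.
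\end{proof}

Erasing the non-root vertices of degree $2$ of $K$ gives its \emph{scheme} $\sch$. Each $K\in\mathcal K$ arises once by subdividing the edges of a scheme, and $K$ is regular if and only if $\sch$ is. If $\sch$ has $V$ vertices and $E=V-1+k$ edges, then
\[
(\deg(\mathrm{root})-1)+\sum_{v\ne \mathrm{root}}(\deg v-2)=2k-1 .
\]
So there are finitely many schemes, and $V\le2k$. Equality holds exactly when the root has degree $1$ and all other vertices have degree $3$. We then call $\sch$ \emph{cubic}. Cubic schemes are regular.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $D$ be the diagonal matrix $(T_j)_{j\in\Z}$. Let $Y(j,j')$ be the sum of the $W_b$ such that $b<j,j'\le b+r$. The subdivisions of an edge of the scheme whose extreme junctions have heights $j$ and $j'$ have total weight $G(j,j')$, where
\[
G=D^{-1}+D^{-1}YD^{-1}+\dots=(D-Y)^{-1}.
\]
Fix a regular scheme, and for each half-edge fix the position $a\in\{1,\dots,r\}$ of its junction above the base of its lens. There are finitely many choices. By Lemmas~\ref{lem:prune} and~\ref{lem:core}, it suffices to prove that
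\begin{equation}\label{eq:sum}
\sum_{(b_v)}\ \prod_v W_{b_v}\prod_{e=vv'}G(b_v+a,\,b_{v'}+a')
\end{equation}
is algebraic, where $0\le b_{\mathrm{root}}<m$ and $a,a'$ are the positions of the two halves of $e$.

The matrix $D-Y$ is banded and has period $m$. So for $0\le i,i'<m$, the series $\sum_{d\in\Z}G(i,i'+md)z^d$ is an entry of the inverse of an $m\times m$ matrix of Laurent polynomials in $z$. Its determinant is $u_0\cdots u_{m-1}$ modulo $t$. Hence the nonzero roots of the determinant, which are algebraic Puiseux series in $t$, have nonzero valuation. By partial fractions there is $d_0$ such that, on each of the ranges $d>d_0$ and $d<-d_0$, the series $G(i,i'+md)$ is a finite sum of terms $P(d)\zeta^{|d|}$. Here $\zeta$ is algebraic of positive valuation, and $P$ is a polynomial with algebraic coefficients.

Split \eqref{eq:sum} according to the residues of the $b_v$ modulo $m$ and, for each edge, according to the range of the corresponding integer $d_e$, or to its value if $|d_e|\le d_0$. In each of these finitely many parts, the vector $(|d_e|)_e$ determines $(b_v)$, because the scheme is connected. This vector runs over the nonnegative integer solutions of a system of linear equations and inequalities with integer coefficients. The generating function $\sum\prod_e x_e^{|d_e|}$ of such a set is rational, and its denominator is a product of factors $1-x^\alpha$ with $\alpha\neq0$ nonnegative \cite[Chapter 4]{Sta}. Applying operators $x_e\partial_{x_e}$ and substituting series $\zeta$ for the $x_e$ shows that each part is algebraic.
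\end{proof}

\subsection{Counting exponents and constants}

\begin{theorem}\label{thm:C}
Formula~\eqref{eq:C} holds for every $m\ge3$ and every surface $\Su$.
\end{theorem}

We prove it for $k\ge1$, the sphere being covered by~\cite{BMS}. Set all $u_j=1$. Then $T_j=T=1+rtT^r$. With $x=r^2t$ and $w=xT^{r-1}$, we have
\begin{equation}\label{eq:w}
T=(1-w/r)^{-1},\qquad w=x\,(1-w/r)^{1-r}.
\end{equation}

We divide heights by $r$, which lets us include the value $r=\infty$ needed in Section~\ref{sec:simple}. Put $\eta=1/r$. Let $\Lambda_r$ be $\frac1r\Z$ with mass $\frac1r$ at each point, and let $\Lambda_\infty$ be $\R$ with Lebesgue measure.

For regular $K\in\mathcal K$ with $V$ vertices and $E$ edges, consider the bounded convex set of real vectors $(b_v,j_e)$ such that $b_{\mathrm{root}}=0$, such that $b_v<j_e\le b_v+1$ for incident $v$ and $e$, and such that $j_e$ strictly decreases along flanks. There are $V-1+E=2V-2+k$ free coordinates. Let $\vol_r(K)$ be the measure of this set in $\Lambda_r^{2V-2+k}$, and put
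\[
f_r(w)=\sum_{K\text{ regular}}\vol_r(K)\,w^{V(K)}.
\]
Up to translation, $K$ carries $r^{2V-2+k}\vol_r(K)$ well-ordered cores, each of weight $t^VT^{rV-E}$. There are $m$ translates modulo $m\Z$. With \eqref{eq:RH} this gives
\begin{equation}\label{eq:exact}
\big((r-1)n+2-k\big)\,C^m_\Su(n)=m\,r^{2n-2+k}\,[x^n]\,(1-w/r)^{k-1}f_r(w).
\end{equation}

We need two analytic lemmas. Let $\Lambda$ be $\R$ or $\frac1r\Z$ with $r\ge1$, with the measure above. Let $p$ be a bounded, symmetric, compactly supported probability density on $\Lambda$, with variance $\sigma^2$. In the lattice case, assume that $p$ is positive at $0$ and $\pm\frac1r$. Write $p_L$ for its $L$-th convolution power and $G_w=\sum_{L\ge1}w^Lp_L$. For a scheme $\sch$ with $V$ vertices and $E$ edges, and shifts $d_e\in\Lambda$, put
\begin{align*}
Z_\sch(w)&=\int_{\Lambda^{V-1}}\prod_{e=vv'}G_w(b_v-b_{v'}+d_e)\,db,\\
J(\sch)&=\int_{\R^{V-1}}\prod_{e=vv'}\tfrac12e^{-|y_v-y_{v'}|}\,dy,
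\end{align*}
with $b_{\mathrm{root}}=y_{\mathrm{root}}=0$.

\begin{lemma}\label{lem:Z}
Let $\eps=\sqrt{1-w}\to0$. Uniformly for bounded shifts,
\[
Z_\sch(w)\sim(2/\sigma^2)^{k/2}J(\sch)\,\eps^{-(E+V-1)}.
\]
If one factor $G_w$ is replaced by $p$, the integral is $O(\eps^{-(E+V-2)})$.
\end{lemma}

\begin{proof}
By the local limit theorem \cite[Chapter XV]{Fel}, $\sqrt L\,p_L(y\sqrt L)$ converges uniformly to the centered Gaussian density of variance $\sigma^2$. In particular $p_L=O(L^{-1/2})$. If a sum of $L$ steps equals $y$, one of its two halves has absolute value at least $|y|/2$. Hoeffding's inequality thus gives $p_L(y)\le CL^{-1/2}e^{-cy^2/L}$. Since $w^L\le e^{-\eps^2L}$, it follows that
\[
G_w(y)\le C'\eps^{-1}e^{-c'\eps|y|}.
\]
Put $\lambda=\sqrt2/\sigma$. If $\eps y_\eps\to y$, dominated convergence in the variable $s=\eps^2L$ gives
\[
\eps\,G_w(y_\eps)\longrightarrow\int_0^\infty \frac{e^{-s-y^2/(2\sigma^2s)}}{\sqrt{2\pi\sigma^2s}}\,ds=\frac\lambda2e^{-\lambda|y|}.
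\]
Now substitute $b_v=y_v/(\lambda\eps)$. The scheme is connected, so the exponential bound justifies dominated convergence. The power of $\lambda$ obtained is $E-V+1=k$. For the last claim, use $p(y)\le Ce^{-c'\eps|y|}$ for the modified factor.
\end{proof}

The exponent $E+V-1=2V-2+k$ is largest for cubic schemes, where it equals $5k-2$. We put
\[
\alpha=\frac{5k}2-1>0,\qquad \kappa_\Su=\sum_{\sch\text{ cubic}}J(\sch).
\]

\begin{lemma}\label{lem:coef}
Let $\phi(w)/\phi(1)$ be the generating function of a law on the nonnegative integers that charges $0$ and $1$, with mean $1$ and finite variance $s^2$. Let $w=x\phi(w)$. If $f$ has nonnegative coefficients and $f(w)\sim A(1-w)^{-\alpha}$ as $w\uparrow1$, then
\[
[x^n]f(w)\sim A\Big(\frac{s^2}2\Big)^{\alpha/2}\frac{n^{\alpha/2-1}}{\Gamma(\alpha/2)}\,\phi(1)^n.
\]
\end{lemma}

\begin{proof}
Let $S_n$ be a sum of $n$ independent variables with this law. By Lagrange inversion,
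\[
[x^n]f(w)=\phi(1)^n\sum_j f_j\,\frac jn\,\mathbb P(S_n=n-j),\qquad f_j=[w^j]f.
\]
Karamata's theorem \cite[Chapter XIII]{Fel} gives $\sum_{j\le N}f_j\sim AN^\alpha/\Gamma(\alpha+1)$. The local limit theorem estimates $\mathbb P(S_n=n-j)$ for $j=O(\sqrt n)$. For larger $j$ we have $\mathbb P(S_n=n-j)\le Cn^{-1/2}e^{-cj^2/n}$, by the same halving argument and the Gaussian lower tail bound for sums of nonnegative variables of finite variance. So the sum is asymptotic to
\[
n^{\alpha/2-1}\frac{A}{\Gamma(\alpha)\sqrt{2\pi s^2}}\int_0^\infty y^\alpha e^{-y^2/(2s^2)}\,dy .
\]
The duplication formula for $\Gamma$ concludes the proof.
\end{proof}

We first express $\kappa_\Su$ in terms of $c_\Su$.

\begin{lemma}\label{lem:kappa}
We have $\kappa_\Su/\Gamma(\alpha/2)=2^{5k/2-3}\,3^{-k/2}\,c_\Su$.
\end{lemma}

\begin{proof}
Prune the non-root leaves of the labeled maps counted by $L_\Su(n)$, repeatedly. This leaves a labeled map $K\in\mathcal K$. If $K$ has $E$ edges, the pruned trees are attached in $2E+1$ places, since the root splits one corner in two. With weight $z$ per edge, each place contributes $R=1+3zR^2$. Put $w=3zR^2$, so that $R=1+w$ and $w=3z(1+w)^2$. Then
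\[
\sum_nL_\Su(n)z^n=(1+w)\sum_\sch Z_\sch(w),
\]
where $\Lambda=\Z$, the shifts vanish, and $p$ is uniform on $\{-1,0,1\}$. Here $\sigma^2=2/3$. By Lemma~\ref{lem:Z}, the right-hand side is asymptotic to $2\cdot3^{k/2}\kappa_\Su(1-w)^{-\alpha}$. Lemma~\ref{lem:coef}, with $x=3z$, $\phi(w)=(1+w)^2$ and $s^2=1/2$, gives
\[
L_\Su(n)\sim 2^{1-\alpha}\,3^{k/2}\,\frac{\kappa_\Su}{\Gamma(\alpha/2)}\,n^{\alpha/2-1}12^n.
\]
Compare with \eqref{eq:known}.
\end{proof}

\begin{proposition}\label{prop:f}
For $2\le r\le\infty$, as $w\uparrow1$,
\[
f_r(w)\sim\kappa_\Su\Big(\frac{1-\eta}2\Big)^{2k-1}\Big(\frac{12}{1-\eta^2}\Big)^{k/2}(1-w)^{-\alpha}.
\]
\end{proposition}

\begin{proof}
Take $\Lambda=\Lambda_r$ and $p(y)=\max(1-|y|,0)$. This is the density of the difference of two independent uniform points of $I=\Lambda_r\cap(0,1]$, so $\sigma^2=(1-\eta^2)/6$. Fix a regular scheme $\sch$ with $V$ vertices.

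Consider first the maps $K$ in which every edge of $\sch$ is subdivided. Integrating over the base of a vertex of degree $2$, between junctions of heights $j$ and $j'$, gives $p(j-j')$. So an edge of $\sch$ whose extreme junctions have heights $j$ and $j'$ contributes $G_w(j-j')$. The total contribution is $w^V$ times the integral of $Z_\sch(w)$ over the positions $a\in I$ of the half-edges of $\sch$. The positions must decrease along flanks, and each shift is the difference of two of them.

By Lemma~\ref{lem:Z}, non-cubic schemes are negligible. In a cubic scheme, the allowed positions have measure $1$ at the root. At each of the $2k-1$ other vertices they have measure $(1-\eta)/2$, because the flanks have lengths $1$ and $2$. This gives the announced expression.

Consider now the maps $K$ in which a given edge of $\sch$ is not subdivided. We get an upper bound by dropping the conditions on flanks. Integrating over the height of a junction then gives $p(b-b')$, where $b$ and $b'$ are the bases of its two lenses. An edge of $\sch$ with $L\ge0$ inner vertices thus contributes $w^Lp_{L+1}$. So the given edge contributes $p$, and each other edge contributes $G_w/w$. By the last claim of Lemma~\ref{lem:Z}, these maps are negligible.
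\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Apply Lemma~\ref{lem:coef} with $\phi(w)=(1-w/r)^{1-r}$, for which $s^2=1/(1-\eta)$. The factor $(1-w/r)^{k-1}$ is a polynomial, and all the series $w^if_r(w)$ have the same equivalent. So this factor multiplies the asymptotics by $(1-\eta)^{k-1}$. Proposition~\ref{prop:f} and Lemma~\ref{lem:kappa} now give
\begin{equation}\label{eq:asym}
[x^n](1-w/r)^{k-1}f_r(w)\sim 2^{\frac{h-3}2}c_\Su\,\frac{(1-\eta)^{\frac{5h-3}2}}{(1+\eta)^{h}}\,n^{\frac{5h-3}2}\,\phi(1)^n.
\end{equation}
Substituting in \eqref{eq:exact}, with $r^2\phi(1)=r^{r+1}/(r-1)^{r-1}$, yields \eqref{eq:C}.
\end{proof}

\subsection{The case of the projective plane}

\begin{proposition}\label{prop:PP}
If $\Su=\PP$ and $2\le r\le\infty$, then, with $p$ as in the proof of Proposition~\ref{prop:f},
\[
f_r(w)=\frac1{2(1-w)}\sum_{L\ge1}\big(p_{L+1}(0)-\eta\,p_L(0)\big)\,w^{L+1}.
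\]
\end{proposition}

\begin{proof}
A map $K\in\mathcal K$ consists of a one-sided cycle of length $L+1\geq 1$ and of a path of length $i\ge0$ joining the root vertex to a vertex $v$ of the cycle. There is one such rooted map for each pair $(L,i)$, and it is regular.

The two half-edges of the cycle at $v$ lie on the same flank. This is clear if $v$ is the root. Otherwise it holds because the sector between them is the second one visited at $v$. So their positions satisfy $a>a'$, which is impossible if $L=0$. The path contributes a factor $1$ to the volume. For $L\ge1$, the symmetry of $p_L$ gives
\[
\vol_r(K)=\int_{a>a'}p_L(a-a')\,da\,da'=\tfrac12\big(p_{L+1}(0)-\eta\,p_L(0)\big),
\]
since the diagonal of $I^2$ has measure $\eta$. Finally, $K$ has $L+1+i$ vertices.
\end{proof}

\section{Extension: simple coverings on general surfaces}\label{sec:simple}

\subsection{Twisted Hurwitz numbers}
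In this section $w=xe^w$.

\begin{theorem}\label{thm:H}
For every surface $\Su$ other than the sphere and every $n\ge2$,
\begin{equation}\label{eq:Hexact}
H_\Su(n)=\frac{(2n-2+k)!}{n}\,[x^n]f_\infty(w).
\end{equation}
Formula~\eqref{eq:H} holds for every surface.
\end{theorem}

\begin{proof}
Fix $n$, put $\rho=2n-2+k$, and let $m\to\infty$. We have $v_i=n$ if and only if $\delta_i=\delta_{i+1}$, and such a color can be erased without changing the surface. By \eqref{eq:RH}, at most $\rho$ colors remain. If exactly $\rho$ remain, they form a simple covering. Hence
\[
C^m_\Su(n)=\binom m\rho H_\Su(n)+O(m^{\rho-1}).
\]
Divide \eqref{eq:exact} by $m^{\rho+1}$. The left-hand side tends to $nH_\Su(n)/\rho!$. On the right-hand side only finitely many maps $K$ contribute. For each of them $\vol_r(K)\to\vol_\infty(K)$, as these are Riemann sums for a bounded convex set. The series defined by \eqref{eq:w} tends coefficientwise to the tree function. This proves \eqref{eq:Hexact}.

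Now apply Lemma~\ref{lem:coef} with $\phi(w)=e^w$ and $s^2=1$, together with Proposition~\ref{prop:f} for $r=\infty$ and Lemma~\ref{lem:kappa}. This gives \eqref{eq:asym} with $\eta=0$ and $\phi(1)=e$, hence \eqref{eq:H}. The case of the sphere follows from Hurwitz's formula.
\end{proof}

\begin{remark}\label{rem:b}
For integer $h\geq 1$, a uniform rooted covering of Euler characteristic $2-2h$ and large degree, simple or with $m$ branch points, is thus orientable with limiting probability $t_h/(t_h+p_h)$.

In the Jack deformation of~\cite{CD22}, a rooted covering has weight $b^\nu$, where $0\le\nu\le2h$ and $\nu=0$ exactly in the orientable case. So for every fixed $b>0$ and every integer or half-integer $h$, the $b$-weighted numbers lie within constant factors of the right-hand sides of \eqref{eq:C} and \eqref{eq:H}.
\end{remark}

\subsection{A Hurwitz formula for the projective plane}

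\begin{corollary}\label{cor:PP}
Formula~\eqref{eq:PP} holds for all $n\ge2$.
\end{corollary}

\begin{proof}
For $r=\infty$, the number $p_L(0)$ is the density at $L$ of a sum of $2L$ independent uniform variables on $[0,1]$. It is therefore the probability that a sum of $2L-1$ such variables lies in $[L-1,L]$. This probability is classically equal to $A(2L-1,L-1)/(2L-1)!$. By Lagrange inversion, $[x^n]\,w^L/(1-w)=n^{n-L}/(n-L)!$. It remains to combine \eqref{eq:Hexact} with Proposition~\ref{prop:PP}.
\end{proof}

For $n=2,3,4$ the formula gives $1$, $51$ and $5048$. These values agree with a direct count of the closed walks $(\delta_i)$ from the spectrum of the graph of perfect matchings.

\begin{theorem}\label{thm:notD}
As a function of $w$, the series $F=\sum_{n\geq 2}H_{\PP}(n)x^n/(2n-1)!$ satisfies no nontrivial linear differential equation with polynomial coefficients. In particular it is neither rational nor algebraic in $w$.
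\end{theorem}

\begin{proof}
Put $B(w)=\sum_{L\ge1}p_L(0)w^L$, with $r=\infty$. We have $x\,\partial_x=\frac w{1-w}\,\partial_w$ and $p_1(0)=1$. So \eqref{eq:Hexact} and Proposition~\ref{prop:PP} give $2w\,\partial_wF=B(w)-w$. It suffices to prove that $B$ is not D-finite.

The Fourier transform of $p$ is $\psi(\theta)=(2\sin(\theta/2)/\theta)^2$. Hence
\[
B(1/z)=\frac1{2\pi}\int_\R\frac{\psi(\theta)}{z-\psi(\theta)}\,d\theta
\]
for $|z|>1$, and this formula continues $B(1/z)$ analytically to $z\notin[0,1]$.

The function $\psi$ has infinitely many distinct positive values at its local maxima. Let $y$ be one of them. For small $\delta>0$, the set where $y-\delta\le\psi\le y$ has measure at least $c\sqrt\delta$. For $z=y+i\delta$, the imaginary part of the integrand is nonpositive everywhere, and it is at most $-(y-\delta)/(2\delta)$ on that set. So $|B(1/z)|\to\infty$ as $\delta\to0$.

If $B$ were D-finite, so would be $B(1/z)$. It would then extend analytically from the upper half-plane across every real point, except the finitely many zeros of the leading coefficient of its equation. This is a contradiction.
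\end{proof}

\end{document}
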